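\documentclass{article}
\usepackage[margin = 1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cs}{cs}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Egan's inequality extends to polytopes with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a ball of radius $r$ lie inside a ball of radius $R$ in $\mathbb{R}^n$, with centers at distance $d$, and put $L_\pm=\sqrt{(R\pm r)^2-d^2}$. A polytope with at most $n+k$ vertices fits between the balls if
\begin{equation*}
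\bigl(L_--(n_1-1)r\bigr)\bigl(L_++(n_1-1)r\bigr)\ge (n_2^2+\dots+n_k^2)\,r^2
\end{equation*}
for some positive integers $n_1+\dots+n_k=n$. For $k=1$ this is Egan's inequality. We prove that the condition is also necessary for $k=2$, and for every $k$ when $d/R\le\lambda<1$ and $n\ge n_0(k,\lambda)$. It is not necessary for $k=n\ge6$. We also treat spherical and hyperbolic balls, and prove a sharp bound for ellipsoids that holds for all $n$ and $k$.
\end{abstract}

\section{Introduction}
Consider two nested balls in $\mathbb{R}^n$, $n\ge 2$, with radii $r<R$ and centers at distance $d<R-r$. A simplex fits between them exactly when
\begin{equation}
(R-nr)(R+(n-2)r)\ge d^2. \label{eq:egan}
\end{equation}
This goes back to Chapple and Euler for $n=2$, and to Grace and Danielsson for $n=3$; see \cite{Milne}. In 2014 Egan proposed the general formula and proved its sufficiency. In 2023 Drozdov \cite{Drozdov} proved its necessity, as the limit of an inequality for spherical simplices.

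In the plane the next case is also classical. By Fuss's relation, a quadrilateral fits exactly when
\begin{equation}
\frac1{(R-d)^2}+\frac1{(R+d)^2}\le\frac1{r^2}. \label{eq:fuss}
\end{equation}

In higher dimensions, polytopes with $n+k$ vertices have been studied for $d=0$. In 2003 B\"or\"oczky and Wintsche \cite{BW} solved the case $k=2$, and conjectured that $k$ mutually orthogonal regular simplices are optimal for all $k\le n$. In 2026 Ivanov \cite{Ivanov} solved the case $k=n$. For concentric ellipsoids, Gibson, Saldanha and Tomei \cite{GST} found in 2022 when a simplex fits. They also described the centrally symmetric parallelotopes and cross-polytopes that are both inscribed and circumscribed.

Our concern is the case $d>0$, with no assumption on the shape of the polytope. We prove three inequalities for ellipsoids (Theorem \ref{th:main}). They lead to a common extension of \eqref{eq:egan} and \eqref{eq:fuss} in Euclidean, spherical and hyperbolic space (Theorem \ref{th:balls}), whose spherical case $k=1$ is the main inequality of \cite{Drozdov}. The criterion is exact for $n+2$ vertices without restriction. For $n+k$ vertices it is exact in high dimension, if the inner center stays away from the outer sphere.

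One might expect the criterion to be exact for all $k\le n$ and all $d$. This is false (Theorem \ref{th:false}). For $k\ge3$ we do not determine the full range in which it is exact.

\section{The Main Result}

A projective map turns two nested balls into concentric ellipsoids, and the distance $d$ becomes the elongation of one axis (Lemma \ref{lem:normal}). So we begin with ellipsoids. Throughout, $A$ is a positive definite $n\times n$ matrix with eigenvalues $a_1\ge\dots\ge a_n$, and $B^n$ is the unit ball. The trace, Frobenius and operator norms are $\|\cdot\|_1$, $\|\cdot\|_2$ and $\|\cdot\|$. For a symmetric matrix $S$ we write $S(x,y)=x^TSy$ and $S(x)=S(x,x)$.

\begin{defn}\textbf{Fitting Polytope}
A convex polytope $P$ fits $A$ if $B^n\subset P\subset A^{-1}B^n$.
\end{defn}

The polarity $P\mapsto A^{-1}P^\circ$ preserves this property and exchanges vertices with facets, so it does not matter which of the two we count.

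\begin{defn}\textbf{Partition Value}
For $1\le k\le n$ let
\begin{equation*}
\Phi_k(A):=\min\sum_{j=1}^k\Bigl(\sum_{l\in E_j}a_l\Bigr)^2,
\end{equation*}
the minimum being over all partitions of $\{1,\dots,n\}$ into nonempty sets $E_1,\dots,E_k$.
\end{defn}

We use the following result \cite[Theorem 3]{GST}.
\begin{theorem}\label{th:known}
Some simplex fits $A$ if and only if $\Tr A\le1$.
\end{theorem}

Apply it, after scaling, in the span of each group of eigenvectors, and take the product of the $k$ simplices. This shows:
\begin{equation}
\text{if }\Phi_k(A)\le1,\text{ then a polytope with $n+k$ facets fits }A. \label{eq:suff}
\end{equation}

\begin{theorem}\label{th:main}
Suppose that a polytope with at most $n+k$ vertices, or at most $n+k$ facets, fits $A$.
\begin{enumerate}[label=(\alph*)]
\item Always $\Tr A\le\sqrt k$.
\item If $k=2$ and $A=\diag(a,b,\dots,b)$ with $a\ge b$, then $\Phi_2(A)\le1$.
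\item For all $k$ and $K$ there is $n_0(k,K)$ with the following property. If $n\ge n_0$ and $A=\diag(a,b,\dots,b)$ with $b\le a\le Kb$, then $\Phi_k(A)\le1$.
\end{enumerate}
\end{theorem}

By \eqref{eq:suff}, the conditions in (b) and (c) are necessary and sufficient. The bound (a) is attained for every $k\le n$: take eigenvalues that form $k$ groups of sum $1/\sqrt k$.

\begin{proof}
Move each facet inwards until it touches $B^n$, and repeat an inequality if needed. Thus we may assume that
\begin{equation*}
P=\{x: s_i(x):=1-u_i\cdot x\ge0,\ i=1,\dots,n+k\},\qquad |u_i|=1.
\end{equation*}
Step 1 proves (a), Steps 2--5 prove (b), and Steps 6--10 prove (c).

\begin{enumerate}[leftmargin=*]

\item \textbf{A maximum principle:}
The next lemma is in the spirit of the theorem of Ball and Prodromou \cite{BP} on symmetric polytopes. Its numbers $q_i$ are the $\ell_1$ Lewis weights \cite{Lewis} of the Gale transform of the $u_i$.

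\begin{lemma}\label{lem:max}
There is a matrix $\Sigma\succ0$ such that, with $q_i:=1/(1+\Sigma(u_i))$,
\begin{equation*}
\Sigma^{-1}=\sum q_iu_iu_i^T,\qquad \sum q_i=k,\qquad |\Sigma(u_i,u_j)|\le1\quad(i\ne j),
\end{equation*}
and every quadratic polynomial $F$ with quadratic part $Q\succ0$ satisfies
\begin{equation*}
F(0)+\Tr(Q\Sigma)\le\max_PF.
\end{equation*}
\end{lemma}

\begin{proof}
Let $U$ have rows $u_i$. Call a pair $(x,\Sigma)$ with $x\in P$ and $\Sigma\succeq0$ \emph{admissible} if
\begin{equation*}
U\Sigma U^T\preceq D:=\diag\bigl(s_i(x)^2+\Sigma(u_i)\bigr).
\end{equation*}
This makes sense for any affine functions $s_i$ with gradients $-u_i$, and is unchanged when they are multiplied by positive constants. It implies $|\Sigma(u_i,u_j)|\le s_i(x)s_j(x)$ for $i\ne j$. As $P$ is bounded, the $u_i$ span $\mathbb{R}^n$ and have a linear relation with positive coefficients. Therefore
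\begin{equation}
\Sigma(u_i)\le \mathrm{const}\cdot s_i(x), \label{eq:range}
\end{equation}
and the admissible pairs form a compact set. It contains all pairs $(x,0)$.

For diagonal $D\succ0$ put $\Sigma_D=(U^TD^{-1}U)^{-1}$ and $\Gamma_D=D-U\Sigma_DU^T\succeq0$. If $x$ is interior and $(x,\Sigma)$ is admissible, then $\Sigma\preceq\Sigma_D$. So $(\Gamma_D)_{ii}\le s_i(x)^2$, and $(x,\Sigma_D)$ is admissible too. Hence $\Sigma=\Sigma_D$ whenever $\Sigma$ maximizes $\Tr(Q\Sigma)$ for this $x$. Taking $x=0$ and $Q=I$ gives a matrix with the three stated properties; note that $\sum(1-q_i)=\sum q_i\Sigma(u_i)=n$.

Now fix $0<\eta<1$, and let $(x,\Sigma)$ maximize $F(x)+(1-\eta)\Tr(Q\Sigma)$ over all admissible pairs. It is enough to show that $x$ is a vertex. Indeed, then $\Sigma=0$ by \eqref{eq:range}, and we let $\eta\to0$.

Suppose that $x$ lies in the relative interior of a face of positive dimension. By \eqref{eq:range}, the range of $\Sigma$ is parallel to this face. Restrict to its affine hull and discard the inequalities vanishing at $x$. Admissible pairs of the face are admissible for $P$, so we may assume that $x$ is interior. Then $\Sigma=\Sigma_D$. Rescale the $s_i$ so that $D=I$. Now $\Pi=U\Sigma U^T$ and $\Gamma=I-\Pi$ are orthogonal projections, and $\Gamma_{ii}=s_i^2>0$, where $s_i=s_i(x)$.

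The derivative of $D\mapsto(\sqrt{(\Gamma_D)_{ii}})_i$ at $I$, in a diagonal direction $\Delta$, is the vector
\begin{equation*}
\sigma_i=s_i\Delta_{ii}-\frac{(\Gamma\Delta\Gamma)_{ii}}{2s_i}.
\end{equation*}
Squaring and summing,
\begin{equation}
|\sigma|^2=\Tr(\Pi\Delta\Gamma\Delta)+\sum_i\frac{(\Gamma\Delta\Gamma)_{ii}^2}{4s_i^2}. \label{eq:sigma}
\end{equation}
Both terms are nonnegative, so $\sigma=0$ forces $\Delta=0$. By the inverse function theorem, for any $z$ there is a smooth curve $D(t)=I+t\Delta+O(t^2)$ with $(\Gamma_{D(t)})_{ii}=s_i(x+tz)^2$. Here $\sigma=-Uz$. The pairs $(x+tz,\Sigma_{D(t)})$ are admissible, and expanding the inverse gives
\begin{equation*}
\Pi\Gamma_{D(t)}\Pi=t^2\,\Pi\Delta\Gamma\Delta\Pi+O(t^3).
\end{equation*}

Define $Q_0=\Pi Q_0\Pi\succeq0$ by $U^TQ_0U=Q$. The map $\mathcal T(M)=\Pi\diag(M)\Pi$ preserves positive semidefinite matrices and multiplies their trace by at most $1-\min s_i^2$. So $\Omega=\sum_{j\ge0}\mathcal T^j(Q_0)\succeq0$ converges. With $Y=\diag(\Omega)$ we have $\Omega=\Pi\Omega\Pi$ and $U^T(\Omega-Y)U=Q$. As $\Omega-Y$ has zero diagonal,
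\begin{equation*}
\Tr(Q\Sigma_{D(t)})=\sum_iY_{ii}(s_i+t\sigma_i)^2-\Tr(\Omega\Gamma_{D(t)}).
\end{equation*}
Choose $z\ne0$ so that $\sigma$ is an eigenvector for the largest eigenvalue $\lambda$ of $\Omega$. By \eqref{eq:sigma}, the coefficient of $t^2$ here is
\begin{equation*}
Y(\sigma)-\Tr(\Omega\Delta\Gamma\Delta)\ge Y(\sigma)-\lambda|\sigma|^2=-Q(z).
\end{equation*}
So the maximized function has $t^2$ coefficient at least $\eta Q(z)>0$, a contradiction.
\end{proof}

With $F=|Ax|^2$ we get $(\Tr A)^2\le\Tr(A^2\Sigma)\Tr\Sigma^{-1}\le k$. This is (a).

\item \textbf{Lorentz coordinates for $n+2$ facets:}
Let $k=2$. Multiplying $A$ by a factor slightly less than $1$ and perturbing the $u_i$, we may assume that all coefficients of the unique linear relation between the $s_l$ are nonzero. Represent $x$ by $(1,A^{1/2}x)\in\mathbb{R}^{n+1}$, and put
\begin{equation*}
S=\diag(1,-A),\qquad \mathcal L=\{\xi:\xi_0\ge0,\ S(\xi)\ge0\}.
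\end{equation*}
There are positive multiples $U_l$ of $(1,-A^{-1/2}u_l)$ and a partition $J_1\cup J_2$ of the indices such that
\begin{equation*}
\sum_{i\in J_1}U_i=\sum_{j\in J_2}U_j=:W=(w_0,w),\qquad |W|=1.
\end{equation*}
In Steps 2--5 always $i\in J_1$ and $j\in J_2$. We have $S(U_l)=0$, so $W\in\mathcal L$. The cone over $P$ is $\{\xi:U_l\cdot\xi\ge0\text{ for all }l\}$, and it lies in $\mathcal L$. It is generated by the vectors $\xi_{ij}$ defined by $U_l\cdot\xi_{ij}=1$ for $l\in\{i,j\}$ and $U_l\cdot\xi_{ij}=0$ otherwise.

\item \textbf{The case $a\ge(n-1)b$:}
Since $\xi_{ij}+\xi_{i'j'}=\xi_{ij'}+\xi_{i'j}$, we can write $\xi_{ij}=z_i-z_j$. Put $\chi_i=1$ and $\chi_j=-1$. Any $\xi$ equals $\sum\chi_l(U_l\cdot\xi)z_l$, and these coefficients sum to zero. So for any numbers $\psi_l$,
\begin{equation}
2S(\xi)=\sum_{l,l'}\chi_l\chi_{l'}\bigl(\psi_l+\psi_{l'}-S(z_l-z_{l'})\bigr)(U_l\cdot\xi)(U_{l'}\cdot\xi). \label{eq:products}
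\end{equation}
Choose
\begin{equation*}
\psi_i=\max_{i'\in J_1,\ z_i-z_{i'}\in\mathcal L}S(z_i-z_{i'}),\qquad
\psi_j=\max_{j'\in J_2,\ z_{j'}-z_j\in\mathcal L}S(z_{j'}-z_j).
\end{equation*}
These are nonnegative, and so are the coefficients in \eqref{eq:products} with $l,l'$ in the same class. The form $S$ is superadditive on $\mathcal L$, and $z_i-z_j=(z_i-z_{i'})+\xi_{i'j'}+(z_{j'}-z_j)$. Hence $S(z_i-z_j)\ge\psi_i+\psi_j$, and the other coefficients are nonnegative too. Thus
\begin{equation*}
1-|Ax|^2=\sum C_{ll'}s_l(x)s_{l'}(x),\qquad C_{ll'}=C_{l'l}\ge0,\qquad\sum C_{ll'}=1.
\end{equation*}
Let $y_l=\sum_{l'}C_{ll'}$, discard indices with $y_l=0$, and put $H=\sum y_lu_lu_l^T$. The matrix $(C_{ll'}/\sqrt{y_ly_{l'}})$ is similar to a stochastic matrix, so it has spectrum in $[-1,1]$ and nonnegative trace. Its quadratic form equals $-|Ax|^2$ on the vector $(\sqrt{y_l}\,u_l\cdot x)_l$, whose squared length is $H(x)$. So at most two eigenvalues are nonnegative, and the negative ones sum to at least $-2$. Therefore
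\begin{equation*}
A^2\preceq H,\qquad \Tr(A^2H^{-1})\le2,\qquad \Tr H=1.
\end{equation*}
Put $\gamma=a^2/H_{11}\le1$. Since $(H^{-1})_{ll}\ge1/H_{ll}$, we have $\sum_{l>1}b^2/H_{ll}\le2-\gamma$, and
\begin{equation*}
1\ge\frac{a^2}{\gamma}+\frac{(n-1)^2b^2}{2-\gamma}\ge(2-\gamma)a^2+\gamma(n-1)^2b^2\ge a^2+(n-1)^2b^2\ge\Phi_2(A).
\end{equation*}

\item \textbf{From two matrices to a partition:}

\begin{lemma}\label{lem:round}
If $X+Y=B\succ0$, then $\|X\|_1^2+\|Y\|_1^2+2\Tr(X^TY)\ge\Phi_2(B)$.
\end{lemma}

\begin{proof}
Let $\mathrm e_2(X)$ be the second elementary symmetric function of the singular values of $X$. The left side equals $\Tr B^2+2\mathrm e_2(X)+2\mathrm e_2(Y)$. Let $X',Y'$ be the positive parts of $(X+X^T)/2$ and $(Y+Y^T)/2$. The ordered eigenvalues of $(X+X^T)/2$ do not exceed the ordered singular values of $X$ \cite{FH}. So $\mathrm e_2(X')\le\mathrm e_2(X)$, and likewise for $Y$.

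The matrix $C=X'+Y'\succeq B$ has eigenvalues $c_l\ge b_l$, where $b_l$ are those of $B$. Work in an eigenbasis of $C$ and put $M=C^{-1/2}X'C^{-1/2}$. Since $0\preceq M\preceq I$, there is a random set $E$ of indices that contains any given set with probability equal to the corresponding principal minor of $M$ \cite{Lyons}. Its complement has the same property for $I-M$. Therefore
\begin{equation*}
\E\Bigl(\sum_{l<l',\ l,l'\in E}c_lc_{l'}+\sum_{l<l',\ l,l'\notin E}c_lc_{l'}\Bigr)=\mathrm e_2(X')+\mathrm e_2(Y').
\end{equation*}
Replace $c_l$ by $b_l$ and choose the best $E$. Allowing an empty class does not change $\Phi_2$.
\end{proof}

\item \textbf{The case $a<(n-1)b$:}
Here $n\ge3$. Put $t=\Tr A$ and $\delta=\delta(A):=\min|\sum\pm a_l|$. Then $2\Phi_2(A)=t^2+\delta^2$ and $\delta\le b$. Suppose that $t^2+\delta^2>2$.

We first locate $W$. For $F$ in the cone over $P$ with $W\cdot F=1$, put $F_l=U_l\cdot F$ and $M=\sum F_iF_j\xi_{ij}\xi_{ij}^T$. Pairing with each $U_l$ shows that $MW=F$ and
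\begin{equation}
\sum_{i,j}\bigl((U_i\cdot\xi)F_j+F_i(U_j\cdot\xi)\bigr)\xi_{ij}=\xi+(W\cdot\xi)F\quad\text{for all }\xi. \label{eq:resolution}
\end{equation}
For interior $F$ this says that $\sum U_lU_l^T/F_l=M^{-1}+WW^T$.

Let $e_0=(1,0)$. The continuous map $F\mapsto Me_0/(W\cdot Me_0)$ sends every face of the polytope of such $F$ into itself, so it is onto. Hence for some interior $F$ we have $M=\mu\diag(1,M')$ with $M'\succ0$. Now $\Tr(SM)\ge0$ gives $\Tr(AM')\le1$. The equalities $S(U_l)=0$ give $\Tr(AM'^{-1})=1+\mu S(W)$. Also $1=M(W)\ge\mu w_0^2$. So
\begin{equation*}
t^2\le\Tr(AM')\Tr(AM'^{-1})\le2-A(w)/w_0^2.
\end{equation*}
Thus $A(w)<b^2w_0^2$, and so $A^{-1}(w)<w_0^2$. Put $\varepsilon=|w|^2+A(w)$. Since $bI\preceq A\preceq I$,
\begin{equation*}
0<\kappa:=S^{-1}(W)\le\theta:=S(W)=1-\varepsilon,\qquad \kappa\ge1-\varepsilon/b.
\end{equation*}
It follows that all $U_l\cdot W$ are positive, and that the compression $B$ of $-S$ to $W^\perp$ is positive definite. By interlacing its eigenvalues satisfy $b_l\le a_l$, while $\Tr B=t-\varepsilon$. So $\delta(B)\ge\delta-\varepsilon$.

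Now take $F=W$. The $F_l$ are probability weights on each of $J_1,J_2$. Write
\begin{equation*}
U_l=F_l(W+v_l),\qquad \xi_{ij}=W+f_i+f_j,
\end{equation*}
where $v_l,f_l\in W^\perp$ have mean zero on each class. Put $X=B^{1/2}(\sum_iF_if_iv_i^T)B^{1/2}$, and define $Y$ from $J_2$ in the same way. By \eqref{eq:resolution}, $X+Y=B$. Averaging $S(W+v_i)=0$ gives $\sum F_iB(v_i)=\theta$, so $\|X\|_1^2\le\theta\sum F_iB(f_i)$. The same holds for $Y$.

The section of $\mathcal L$ by $W\cdot\xi=1$ is a ball of radius $\kappa^{-1/2}$ in the metric $B$. Hence $B(v_i,v_j)\ge-\frac14B(v_i-v_j)\ge-1/\kappa$. For $0\le c\le\kappa$ we may therefore average $S(\xi_{ij})\ge0$ with the weights $F_iF_j(1+cB(v_i,v_j))$. This gives
\begin{equation}
\theta^2\ge\|X\|_1^2+\|Y\|_1^2+2c\theta\Tr(X^TY). \label{eq:coupling}
\end{equation}

If $n=3$, one of the two matrices, say $X$, has rank at most one. So $\|Y\|_1\ge b_2+b_3\ge2b-\varepsilon$, and also $\|X\|_1+\|Y\|_1\ge a+2b-\varepsilon$. As $a<2b$, inequality \eqref{eq:coupling} with $c=0$ yields
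\begin{equation*}
(1-\varepsilon)\sqrt{a^2+4b^2}\ge a\|X\|_1+2b\|Y\|_1\ge a^2+4b^2-2b\varepsilon.
\end{equation*}
Hence $\Phi_2(A)\le a^2+4b^2\le1$, a contradiction.

If $n\ge4$, take $c=\kappa$. Combine Lemma \ref{lem:round} and the bound $\|X\|_1^2+\|Y\|_1^2\ge\frac12(\Tr B)^2$ with weights $\kappa\theta$ and $1-\kappa\theta$:
\begin{equation}
2(1-\varepsilon)^2\ge(t-\varepsilon)^2+\kappa\theta\,\delta(B)^2. \label{eq:final2}
\end{equation}
We have $\delta\le t/5\le\sqrt2/5$. For $n\ge5$ this follows from $\delta\le b$, and for $n=4$ from $\delta=\min(a-b,3b-a)$. So $t^2>1.92$, and $\sqrt2(1-\varepsilon)\ge t-\varepsilon$ forces $\varepsilon<0.1$. Moreover,
\begin{equation*}
\kappa\theta\,\delta(B)^2\ge\delta^2-2\delta\varepsilon-(\varepsilon+\varepsilon/b)\delta^2\ge\delta^2-\varepsilon(3\delta+\delta^2).
\end{equation*}
Now \eqref{eq:final2} gives $2-t^2-\delta^2\ge\varepsilon(4-2t-\varepsilon-3\delta-\delta^2)\ge0$. This contradiction proves (b).

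\item \textbf{Estimates in high dimension:}
Fix $k,K$ and suppose that (c) fails along a sequence $n\to\infty$. All $O$ and $o$ terms below are uniform in the indices and in the points of $P$. Divide $A$ by $b$, so that
\begin{equation*}
A=I+(h-1)ee^T,\qquad |e|=1,\qquad 1\le h\le K,\qquad \max_P|Ax|^2<\Phi:=\Phi_k(A).
\end{equation*}
Put $m=\Tr A/k$. Then $\Phi=km^2+O(1)$. Take $\Sigma$ and $q_i$ from Lemma \ref{lem:max}, and put $H=\Sigma^{-1}$ and $T=A^{1/2}\Sigma A^{1/2}/m$. Since $\Tr H=k$,
\begin{equation*}
0\le m\Tr\bigl(A(T+T^{-1}-2I)\bigr)=\Tr(A^2\Sigma)-km^2=O(1).
\end{equation*}
So $\Sigma/m=A^{-1}+o(1)$ and $mH=A+o(1)$ in operator norm. With $t_i=u_i\cdot e$, the lemma gives
\begin{equation}
u_i\cdot u_j=\Bigl(1-\frac1h\Bigr)t_it_j+o(1)\ \ (i\ne j),\qquad \frac1{mq_i}=1-\Bigl(1-\frac1h\Bigr)t_i^2+o(1). \label{eq:gram}
\end{equation}
In particular $q_i=O(1/m)$. Also $\sum q_it_i^2=H(e)=O(1/m)$.

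Let $\nu_i(x)=q_is_i(x)$ and $\bar u=\sum q_iu_i$. Since $\sum q_i^2u_iu_i^T=O(m^{-2})$, the polynomial
\begin{equation*}
F=|Ax|^2+cm^2\Bigl(\bigl(\textstyle\sum\nu_i\bigr)^2-k\sum\nu_i^2\Bigr)
\end{equation*}
is strictly convex for a small constant $c>0$. At a vertex at most $k$ of the $\nu_i$ are nonzero. So $F<\Phi$ at the vertices, and hence on $P$. Lemma \ref{lem:max} gives $\Tr(A^2\Sigma)+cm^2\Sigma(\bar u)<\Phi$. Thus $|\bar u|=O(m^{-3/2})$. As $|x|=O(m)$ on $P$, we have there
\begin{equation}
\sum\nu_i=k+o(1),\qquad \sum\nu_iu_i=\bar u-Hx=-Ax/m+o(1). \label{eq:nu}
\end{equation}

\item \textbf{The facets form $k$ groups:}
Call a vertex \emph{good} if $\sum_{i\ne j}\nu_i\nu_j|t_it_j|=o(1)$. By \eqref{eq:gram} and \eqref{eq:nu}, a good vertex has $\sum\nu_i^2\le k+o(1)$. So
\begin{equation*}
\sum_{\nu_i>0}(\nu_i-1)^2\le\#\{i:\nu_i>0\}-k+o(1).
\end{equation*}
Hence exactly $k$ of its $\nu_i$ are nonzero, and they equal $1+o(1)$.

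Let $v$ be a vertex minimizing the affine function $\sum\nu_i|t_i|$. This function is $O(m^{-1/2})$ at the origin, so $v$ is good. Number its nonzero coordinates $1,\dots,k$. Then $t_1,\dots,t_k=o(1)$, and the $\nu_i$ with $i>k$ are affine coordinates on $\mathbb{R}^n$.

For $i>k$ follow the edge from $v$ on which $\nu_i$ becomes positive. It ends at a vertex supported in $\{1,\dots,k,i\}$, which is also good. So along this edge $\nu_i$ grows by $1+o(1)$, one coordinate $\nu_{j(i)}$ with $j(i)\le k$ drops by $1+o(1)$, and the others change by $o(1)$. Put $J_j=\{j\}\cup\{i>k:j(i)=j\}$. Then the image of $x\mapsto\nu(x)$ is given by an equation in $\mathbb{R}^k$:
\begin{equation}
\sum_i\nu_i\beta_i=\beta,\qquad \beta=\one+o(1),\qquad \beta_i=e_j+o(1)\quad(i\in J_j). \label{eq:gale}
\end{equation}
Here $e_1,\dots,e_k$ is the standard basis and $\one=\sum e_j$. At $x=0$ we get $\sum_{J_j}q_i=1+o(1)$. By \eqref{eq:gram}, $n_j:=|J_j|-1=m+o(m)$.

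\item \textbf{Each group defines a simplex:}
Let $V_j$ be the space of all $x$ such that, for each $l\ne j$, the number $u_i\cdot x$ is the same for all $i\in J_l$. Call this number $\alpha_l(x)$. On $V_j$ equation \eqref{eq:gale} reads
\begin{equation*}
\sum_{i\in J_j}q_is_i\beta_i+\sum_{l\ne j}(1-\alpha_l)\sum_{i\in J_l}q_i\beta_i=\beta.
\end{equation*}
Eliminating the $\alpha_l$, we see that $(s_i)_{i\in J_j}$ maps $V_j$ bijectively onto a hyperplane $\sum_{J_j}p_is_i=1$, where $p_i=(1+o(1))q_i$. So $\dim V_j=n_j$. For $i\in J_j$ let $f_i\in V_j$ be the point where $s_{i'}=0$ for all $i'\in J_j\setminus\{i\}$. Then $\alpha_l(f_i)=o(1)$, so $f_i\in P$. Since $|\sum_{J_l}q_iu_i|^2\le k\|H\|=o(1)$, formula \eqref{eq:nu} gives
\begin{equation}
Af_i=-mu_i+o(m). \label{eq:f}
\end{equation}

On $V_j$ we have $x=\sum_{J_j}p_is_i(x)f_i$. Hence $\sum_{J_j}p_i=1$ and $\sum_{J_j}p_if_i=0$. The matrix
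\begin{equation*}
\Pi_j:=-\sum_{i\in J_j}p_if_iu_i^T
\end{equation*}
is thus a projection onto $V_j$ that vanishes on the other $V_l$. As $\sum n_j=n$, we get $\sum\Pi_j=I$.

For $i\in J_j$ the number $u_i\cdot\Pi_jx$ is $u_i\cdot x$ minus its $p$-mean over $J_j$. For $i\notin J_j$ it is $o(\sqrt{H(x)})$. So $H(\Pi_jx)\le(1+o(1))H(x)$, and $\|\Pi_j\|=O(1)$. Put $z_j=\Pi_je$, and $w_i=u_i\cdot z_j$ for $i\in J_j$. Then
\begin{equation}
|w_i|\le1+o(1),\quad \sum_{J_j}p_iw_i=0,\quad \sum_{J_j}p_iw_if_i=-z_j,\quad \sum_{J_j}p_iw_i^2=O\bigl(|z_j|^2/m\bigr). \label{eq:w}
\end{equation}

\item \textbf{A random sum of vertices:}
Let $\tau=\sqrt{1-h^{-2}}$, which is bounded away from $1$. Choose a uniform sign $\chi$. Given $\chi$, choose indices $i_j\in J_j$ independently, with probabilities $p_i(1-\chi\tau w_i)$. Put $g_j=f_{i_j}$. Each $i_j$ has law $p$, and $\E(g_j\mid\chi)=\chi\tau z_j$. We claim that for some constant $c>0$,
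\begin{equation}
\E\Bigl|A\sum g_j\Bigr|^2\ge\Phi+c\zeta^2,\qquad \zeta:=\tau^2\sum_{j\ne l}|z_j||z_l|. \label{eq:mainterm}
\end{equation}

Put $X_j=A\Pi_j$, $Y_j=A\Pi_jA^{-1}$ and $\omega_j=e\cdot z_j$, so that $\sum\omega_j=1$. Since $\|X_j\|_1\le\E|Ag_j|$,
\begin{equation*}
\E\Bigl|A\sum g_j\Bigr|^2\ge h^2-1+\sum_j\bigl(\|X_j\|_1^2-\tau^2|X_je|^2\bigr).
\end{equation*}
We have $\tau^2|X_je|^2=\|X_j\|_2^2-\|Y_j\|_2^2$ and
\begin{equation*}
\Tr X_j=n_j+(h-1)\omega_j,\quad \Tr X_j^2=n_j+2(h-1)\omega_j+(h-1)^2\omega_j^2,\quad \Tr Y_j^2=n_j.
\end{equation*}
Using $\|M\|_2^2=\Tr M^2+\frac12\|M-M^T\|_2^2$, the $j$-th summand equals
\begin{equation*}
n_j^2+2(h-1)(n_j-1)\omega_j+\bigl[\|X_j\|_1^2-(\Tr X_j)^2\bigr]-\tfrac12\|X_j-X_j^T\|_2^2+\tfrac12\|Y_j-Y_j^T\|_2^2.
\end{equation*}
Let $\Delta_j=\|X_j\|_1-\Tr X_j\ge0$. The bracket is at least $m\Delta_j$. The polar decomposition $X_j=\Theta|X_j|$ gives $2\Delta_j=\|(\Theta-I)|X_j|^{1/2}\|_2^2$, so
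\begin{equation*}
\|X_j-X_j^T\|_2^2\le4\bigl\|X_j-|X_j|\bigr\|_2^2\le8\|X_j\|\Delta_j=O(\Delta_j).
\end{equation*}
Also $\|X_j\|_1\ge\Tr((I-2ee^T)X_j)$ gives $\omega_j\ge-\Delta_j/2$. Let $n_1$ be the least $n_j$. As $n_j-n_1=o(m)$,
\begin{equation*}
\sum(n_j-1)\omega_j\ge n_1-1-o(m)\sum\Delta_j.
\end{equation*}
Finally, $h^2-1+\sum n_j^2+2(h-1)(n_1-1)=(h+n_1-1)^2+\sum_{j>1}n_j^2\ge\Phi$. So for large $n$,
\begin{equation*}
\E\Bigl|A\sum g_j\Bigr|^2\ge\Phi+\tfrac12\sum_j\bigl(\|X_j-X_j^T\|_2^2+\|Y_j-Y_j^T\|_2^2\bigr).
\end{equation*}

The last sum controls the commutators $[A,\Pi_j]$, because
\begin{equation*}
A[A,\Pi_j]A^{-1}=[A,Y_j]=A(Y_j-Y_j^T)+X_j^T-X_j.
\end{equation*}
Now $[A,\Pi_j]e=(h-1)(\omega_je-z_j)$, and applying $\Pi_l$ with $l\ne j$ gives $(h-1)\omega_jz_l$. Hence
\begin{equation*}
(h-1)|z_j||z_l|\le(h-1)\bigl(|\omega_jz_l|+|z_j-\omega_je||z_l|\bigr)=O\bigl(\|[A,\Pi_j]\|\bigr).
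\end{equation*}
As $\tau^2\le2(h-1)$, this proves \eqref{eq:mainterm}.

\item \textbf{Moving the sum into $P$:}
Define $k\times k$ matrices by $G_{jl}=Ag_j\cdot Ag_l$, and by $Z_{jl}=\alpha_j(g_l)$ for $j\ne l$, $Z_{jj}=0$. Then $Z=o(1)$, so $\rho=(I+Z)^{-1}\one$ has positive entries. The point $x=\sum\rho_jg_j$ lies in $P$, since $s_i(x)=\rho_js_i(g_j)$ for $i\in J_j$. Expanding $\rho$,
\begin{equation}
|Ax|^2=\one^TG\one-2\,\one^TGZ\one+\one^T(Z^TGZ+2GZ^2)\one+o\bigl(m^2\|Z\|_2^2\bigr). \label{eq:expand}
\end{equation}
Put $\varepsilon^2=\E\|Z\|_2^2$. The column $Z_l$ depends only on $i_l$ and has mean zero. By \eqref{eq:w}, its conditional mean is $\chi$ times a fixed vector of length $O(\tau\varepsilon|z_l|/\sqrt m)$.

\emph{The quadratic term.} Products of entries from different columns of $Z$ have mean $O(\varepsilon^2/m)$. So, with $G$ replaced by $m^2I$, this term has mean $(1+o(1))m^2\varepsilon^2$. By \eqref{eq:gram} and \eqref{eq:f}, the replacement costs $o(m^2\varepsilon^2)$ plus boundedly many terms
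\begin{equation*}
m^2\,\E\,|t_{i_j}t_{i_l}||Z_r||Z_{r'}|,\qquad j\ne l.
\end{equation*}
The joint law of the indices is at most $2^k$ times the product of their laws, so we may estimate these as if the indices were independent. Recall that $\E t_{i_j}^2=o(1)$. If $r\ne r'$, apply the Cauchy--Schwarz inequality. If $r=r'$, one of $t_{i_j},t_{i_l}$ is independent of $Z_r$. In both cases the term is $o(m^2\varepsilon^2)$.

\emph{The linear term.} It is a sum of products $G_{rj}Z_{jl}$ with $j\ne l$. If $r\notin\{j,l\}$, the conditional mean is odd in $\chi$, so the mean is zero. For $r=j$ and $r=l$ we use \eqref{eq:w} and $|Af_i|^2=m^2+o(m^2)$:
\begin{align*}
\E\,G_{jj}Z_{jl}&=\tau^2\sum_{J_j}p_iw_i\bigl(|Af_i|^2-m^2\bigr)\sum_{J_l}p_iw_i\alpha_j(f_i)=o(m)\,\tau^2\varepsilon|z_j||z_l|,\\
\E\,G_{lj}Z_{jl}&=-\tau^2\sum_{J_l}p_iw_i\alpha_j(f_i)\,(Az_j\cdot Af_i)=O(\sqrt m)\,\tau^2\varepsilon|z_j||z_l|.
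\end{align*}

Together with \eqref{eq:mainterm} and \eqref{eq:expand}, for large $n$ this gives
\begin{equation*}
\E|Ax|^2\ge\Phi+c\zeta^2+(1+o(1))m^2\varepsilon^2-o(m\varepsilon\zeta)\ge\Phi.
\end{equation*}
This contradicts $\max_P|Ax|^2<\Phi$, and proves (c). \qedhere
\end{enumerate}
\end{proof}

\section{An $n$-dimensional Fuss Inequality}

Let $(\sn t,\cs t)$ denote $(t,1)$, $(\sin t,\cos t)$ or $(\sinh t,\cosh t)$ in Euclidean, spherical or hyperbolic space respectively. Consider balls of radii $R$ and $r>0$ with centers at distance $d<R-r$. On the sphere assume $R<\pi/2$. Put
\begin{equation*}
L_\pm:=\sqrt{\sn^2(R\pm r)-\sn^2d},\qquad \varrho:=\sn r\,\cs R.
\end{equation*}
The next lemma plays the role of the Lorentz singular value decomposition in \cite{Drozdov}.

\begin{lemma}\label{lem:normal}
A projective map takes the two balls to $B^n$ and $A^{-1}B^n$, where $A=\diag(a,b,\dots,b)$ and
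\begin{equation*}
a=\frac{L_+-L_-}{L_++L_-},\qquad b=\frac{2\varrho}{L_++L_-},\qquad \frac ab=\frac{2\sn R\,\cs r}{L_++L_-}\ge1.
\end{equation*}
\end{lemma}

\begin{proof}
Use the standard model of the space in $\mathbb{R}^{n+1}$, with coordinates $(x_0,x_1,y)$. Convex polytopes correspond to polyhedral cones. Place the centers at $(1,0,0)$ and $(\cs d,\sn d,0)$, and let $\ell_t=x_0\sn t-x_1\cs t$. The cones over the outer and inner balls are the future halves of
\begin{equation*}
|y|^2\le-\frac{\ell_{-R}\,\ell_R}{\cs^2R},\qquad |y|^2\le-\frac{\ell_{d-r}\,\ell_{d+r}}{\cs^2r}.
\end{equation*}
These two binary forms have nested pairs of roots. So a linear change of $(x_0,x_1)$ turns them into $z_0^2-z_1^2$ and $b^2(z_0^2-z_1^2/a^2)$, with $0<a<1$ and $b>0$. Comparing cross-ratios of the roots, and then discriminants,
\begin{equation*}
\Bigl(\frac{1+a}{1-a}\Bigr)^2=\frac{\sn(R+r+d)\sn(R+r-d)}{\sn(R-r+d)\sn(R-r-d)}=\frac{L_+^2}{L_-^2},\qquad \frac{b^2}a=\frac{\sn r\,\cs R}{\cs r\,\sn R}.
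\end{equation*}
As $L_+^2-L_-^2=4\varrho\sn R\,\cs r$, the formulas follow. Also $L_++L_-\le\sn(R+r)+\sn(R-r)=2\sn R\,\cs r$. In the chart $z_0=1$ the balls become $AB^n\subset B^n$, and it remains to apply $A^{-1}$.
\end{proof}

\begin{theorem}\label{th:balls}
\textbf{(Egan's inequality for $n+k$ vertices.)}
Let $1\le k\le n$. If a polytope with at most $n+k$ vertices fits between the two balls, then
\begin{equation}
(\sqrt k+1)L_-+(\sqrt k-1)L_+\ge2(n-1)\varrho. \label{eq:allk}
\end{equation}
Such a polytope exists if, for some positive integers $n_1+\dots+n_k=n$,
\begin{equation}
\bigl(L_--(n_1-1)\varrho\bigr)\bigl(L_++(n_1-1)\varrho\bigr)\ge(n_2^2+\dots+n_k^2)\,\varrho^2. \label{eq:exact}
\end{equation}
This condition is also necessary in each of the following cases:
\begin{enumerate}[label=(\roman*)]
\item $k\le2$;
\item $\sn d\le\lambda\sn(R+r)$ with $\lambda<1$, and $n\ge n_0(k,\lambda)$.
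\end{enumerate}
The same statements hold with facets in place of vertices.
\end{theorem}

\begin{proof}
For the matrix of Lemma \ref{lem:normal}, inequality \eqref{eq:allk} says that $\Tr A\le\sqrt k$. Inequality \eqref{eq:exact} says that
\begin{equation*}
(a+(n_1-1)b)^2+(n_2^2+\dots+n_k^2)b^2\le1.
\end{equation*}
In case (ii) we have $L_+\ge\sqrt{1-\lambda^2}\,\sn R\,\cs r$, so $a/b\le2/\sqrt{1-\lambda^2}$. Now apply \eqref{eq:suff} and Theorem \ref{th:main}.
\end{proof}

For $k=1$ both inequalities become $L_-\ge(n-1)\varrho$. In $\mathbb{R}^n$ this is \eqref{eq:egan}. In $S^n$ it reads
\begin{equation*}
\sqrt{(\tan R\cot r-1)^2\cos^2d-(\tan R+\cot r)^2\sin^2d}\ge n-1,
\end{equation*}
the main inequality of \cite{Drozdov}. For $n=k=2$ the Euclidean form of \eqref{eq:exact} is \eqref{eq:fuss}. In $\mathbb{R}^3$, a polyhedron with at most five vertices fits exactly when
\begin{equation*}
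\bigl((R-r)^2-d^2\bigr)\bigl((R+r)^2-d^2\bigr)\ge16r^4.
\end{equation*}

Some restriction such as (i) or (ii) cannot be avoided.

\begin{theorem}\label{th:false}
For every $n\ge6$ there are two Euclidean balls for which \eqref{eq:exact} fails with $k=n$, although a polytope with at most $2n$ facets fits between them.
\end{theorem}

\begin{proof}
\begin{enumerate}[leftmargin=*]
\item\textbf{A thin polytope:}
Put $q=n-3$ and let $\varepsilon\to0$. Consider the $2q+3$ half-spaces in $\mathbb{R}\times\mathbb{R}^q$ given by
\begin{equation*}
|x|+4qy_i\le1+8q^2\varepsilon^2,\qquad |x|-\sqrt\varepsilon\sum y_i\le1+q\varepsilon^3,\qquad -\sum y_i\le q\varepsilon.
\end{equation*}
Each contains the ellipsoid $x^2+|y|^2/\varepsilon^2\le1$. Take a point of their intersection and put $\delta=\max(0,1-|x|)$. The first two families give $|x|\le1+O(\varepsilon^{5/2})$, so $x^2\le1-\delta+O(\varepsilon^{5/2})$. Also
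\begin{equation*}
\sum(y_i)_+\le\frac\delta4+O(\varepsilon^2),\qquad \Bigl(-\sum y_i\Bigr)_+^2\le q\varepsilon\cdot\frac{\delta+q\varepsilon^3}{\sqrt\varepsilon}.
\end{equation*}
Since $|y|\le2\sum(y_i)_++(-\sum y_i)_+$, we get $|y|^2\le\delta+O(\varepsilon^3)$. So $x^2+|y|^2\le1+o(\varepsilon^2)$.

\item\textbf{Its product with a triangle:}
Multiply this polytope by a regular triangle of inradius $\varepsilon$. The product has at most $2n$ facets and contains the ellipsoid with semiaxes $1,\varepsilon,\dots,\varepsilon$. It lies in a concentric ball of radius $\rho>1$, where $\rho^2=1+4\varepsilon^2+o(\varepsilon^2)$. So a linear image of it fits $A=\diag(a,b,\dots,b)$ with $a=1/\rho$ and $b=\varepsilon/\rho$. But for $n\ge6$ and small $\varepsilon$,
\begin{equation*}
\Phi_n(A)=\frac{1+(n-1)\varepsilon^2}{\rho^2}>1.
\end{equation*}
This matrix comes from two Euclidean balls. Indeed, fix $r/R=b^2/a$. As $d$ runs through $[0,R-r)$, the first parameter in Lemma \ref{lem:normal} takes every value in $[r/R,1)$, including $a$. \qedhere
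\end{enumerate}
\end{proof}

\end{document}
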